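# A short proof of the conformal welding theorem for the SLE$_\kappa(\rho)$ bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Wu proved that welding a two-pointed quantum disk of weight $W>0$ around an ordinary quantum disk gives a Liouville field decorated by an independent SLE$_\kappa(W-2)$ bubble. We derive this theorem, for all $W>0$ at once, from the chordal welding of two disks. We weight the chordal identity by a power of the quantum length of one boundary arc. A single Cameron–Martin shift then identifies the field, the curve and their independence together.

## 1. Introduction

Fix $\gamma\in(0,2)$ and $W>0$. Put $\kappa=\gamma^2$, $\rho=W-2$, $Q=\frac\gamma2+\frac2\gamma$, $\Delta_\sigma=\frac\sigma2(Q-\frac\sigma2)$, and
$$\alpha=\gamma-\frac W\gamma,\qquad \beta=\gamma-\frac{2W}\gamma,\qquad a=\frac{(\rho+2)(2\rho+8-\kappa)}{2\kappa}.$$
Then $\alpha,\beta<\gamma<Q$ and
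$$\Delta_\gamma=1,\qquad \beta=2\alpha-\gamma,\qquad \Delta_\beta+a=1. \tag{1}$$

We use probabilistic language for $\sigma$-finite measures. Conformal maps act on fields by $\phi\mapsto\phi\circ g^{-1}+Q\log|(g^{-1})'|$, and a quantum surface is an equivalence class for this action. We write $\mu_\phi$ and $\nu_\phi$ for quantum area and length, and $\mathrm{LF}$ for the Liouville field on $\mathbb H$ (see Section 2).

Let $\mathcal M(W)$ be the two-pointed quantum disk of weight $W$ [1]. A sample $S$ is a single disk if $W\ge\gamma^2/2$, and an ordered chain of disks otherwise. In both cases we call these disks *beads*. The right side of $S$, of length $\ell_S$, will be welded, and we call the other side *free*. Write $\mathcal M(W)=\int_0^\infty\mathcal M(W;\cdot,\ell)\,d\ell$ for the disintegration over $\ell_S$.

Let $\mathrm{QD}_{0,1}=\int_0^\infty \mathrm{QD}_{0,1}(\ell)\,d\ell$ be the ordinary quantum disk with one boundary point, disintegrated over its boundary length. Adding a bulk point from the unnormalized area measure gives $\mathrm{QD}_{1,1}(\ell)$. Let $\mathcal W$ be the law of the rooted, curve-decorated surface obtained by conformally welding a sample from
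$$\int_0^\infty\mathcal M(W;\cdot,\ell)\times \mathrm{QD}_{0,1}(\ell)\,d\ell .$$

Let $\mathsf B$ be Zhan's SLE$_\kappa(\rho)$ bubble measure in $\mathbb H$ rooted at $0$, and $\mathsf B_p$ its translate by $p\in\mathbb R$. A bubble $\eta$ encloses a domain $D_\eta$. Given a field $\phi$, it cuts out the two surfaces
$$D=(D_\eta,\phi,0),\qquad S=(\mathbb H\setminus\overline{D_\eta},\phi,0^-,0^+).$$

Let $\mathbf m$ be a Haar measure on the conformal automorphism group of $\mathbb H$, and $\mathbf m_0$ a right Haar measure on the stabilizer of $0$. The *uniform embeddings* $\mathbf m\ltimes\mathcal W$ and $\mathbf m_0\ltimes\mathcal W$ are obtained by embedding a sample from $\mathcal W$ with root $0$ and applying an independent map sampled from $\mathbf m$ or $\mathbf m_0$. By right invariance, the result does not depend on the initial embedding.

**Theorem** (Wu [14, Theorems 1.1 and 1.3]). *For all $\gamma\in(0,2)$ and $W>0$ there are $C_1,C_2,C_3\in(0,\infty)$ such that:*

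**(a)** *Under $C_1\,\mathrm{LF}^{(\beta,0),(\gamma,i)}\times\mathsf B[\,\cdot\mid i\in D_\eta]$, the pair $(S,D)$, with $D$ also marked at $i$, has law $\int_0^\infty\mathcal M(W;\cdot,\ell)\times \mathrm{QD}_{1,1}(\ell)\,d\ell$.*

**(b)** $\mathbf m_0\ltimes\mathcal W=C_2\,\mathrm{LF}^{(\beta,0)}\times\mathsf B$.

**(c)** $\mathbf m\ltimes\mathcal W=C_3\,\mathrm{LF}^{(\beta,p)}(d\phi)\,\mathsf B_p(d\eta)\,dp$.

### Previous work

Ang, Remy and Sun [4] treated $W=\gamma^2/2$, without identifying the interface. Zhan [15] constructed the bubble measures. Wu's proof is the only one I know for general $W$. It finds the curve and the field by separate arguments:

- The curve is found by coupling the welded surface with a chordal welding that has a short boundary arc.
- The field is found first for $W<\gamma^2/2$, by decomposing a thin disk and applying the quantum triangle welding theorem of Ang, Sun and Yu [5] three times. An induction over successive weldings then gives all $W$.

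### What is new

The contribution here is the proof. It uses no quantum triangles, no decomposition of thin disks, no induction and no coupling of welded surfaces. Its two substantial inputs, chordal welding and Zhan's construction, are also inputs of [14].

In the chordal welding, an SLE runs from $x$ to $0$, and the field has an $\alpha$-insertion at each endpoint. Let $b$ be the quantum length of the gap $(0,x)$, and weight by $\varepsilon b^{\varepsilon-1}$. For the pair of surfaces, this weight tends to a point mass at $b=0$. For the field, $b^{-1}$ acts as an insertion of size $-\gamma$ spread over the semicircle of radius $x$. The three insertions therefore merge into $2\alpha-\gamma=\beta$.

This computation gives the exact identity (9). Letting $\varepsilon\to0$ in it proves the theorem, and also expresses $C_2$ through the chordal welding constant.

The idea of degenerating a known welding is taken from [3, 4, 14], and uniform embedding is from [2]. Changing an insertion by a Cameron–Martin shift is standard.

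## 2. Cited results

**(I1) Liouville fields** ([2, Section 2], [4, Section 2]). Let $|z|_+=|z|\vee1$. Let $P$ be the law of the centered Gaussian field $h$ on $\mathbb H$ with covariance
$$G(z,w)=-\log|z-w|-\log|z-\bar w|+2\log|z|_++2\log|w|_+ .$$
Then $\mathrm{LF}$ is the law of $h+c-2Q\log|\cdot|_+$ under $P(dh)\,e^{-Qc}dc$. A boundary insertion $(\sigma,s)$ is a weighting by the renormalized $e^{\sigma\phi(s)/2}$, and a bulk insertion $(\gamma,z)$ is a weighting by the renormalized $e^{\gamma\phi(z)}$.

Pushing forward by an automorphism $g$ moves the insertions to their images. It multiplies the measure by $|g'(s)|^{\Delta_\sigma}$ for each boundary insertion, and by $|g'(z)|^2$ for a bulk $\gamma$-insertion. At $\infty$ one uses the coordinate $-1/z$. Also,
$$\nu_\phi(du)\,\mathrm{LF}^{(\beta,\infty)}(d\phi)=\mathrm{LF}^{(\beta,\infty),(\gamma,u)}(d\phi)\,du,\qquad \mu_\phi(d^2z)\,\mathrm{LF}^{(\beta,\infty)}(d\phi)=\mathrm{LF}^{(\beta,\infty),(\gamma,z)}(d\phi)\,d^2z. \tag{2}$$

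Write $\mathsf L_x=\mathrm{LF}^{(\alpha,0),(\alpha,x),(\gamma,\infty)}$. For $0<x\le1$, this is the law of
$$h+c-\alpha\log|z|-\alpha\log|z-x|+(2\alpha+\gamma-2Q)\log|z|_+ \tag{3}$$
under $x^{-\alpha^2/2}P(dh)\,e^{(\alpha+\gamma/2-Q)c}dc$.

**(I2) Multiplicative chaos** [7, 11]. The measures $\mu_h$ and $\nu_h$ have no atoms and have full support. They stay locally finite when boundary singularities $-\sigma\log|z-s|$ with $\sigma<Q$ are added to $h$. The $\nu_h$-length of an interval has all negative moments.

**(I3) Chordal welding.** Let $\mathsf P_x$ be the law of SLE$_\kappa(\rho)$ in $\mathbb H$ from $x>0$ to $0$, with force point $x^+$. This curve is simple, avoids $(0,x)$, and almost surely misses any given point of $\overline{\mathbb H}\cup\{\infty\}$ other than its endpoints [9]. Let $D_\eta$ be the domain enclosed by $\eta\cup[0,x]$. Define $D$ and $S$ as before, now with $S$ running between $0$ and $x$. Until Section 6, $S$ also carries the marked point $\infty$.

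We use three facts.

- An independent SLE$_\kappa(\rho)$ cuts $\mathcal M(W+2)$ into a pair whose law is a constant times $\iint\mathcal M(W;\cdot,\ell)\times\mathcal M(2;\ell,b)\,d\ell\,db$. Here $\ell$ and $b$ are the side lengths of the second disk [1, Theorem 2.2].
- Since $W+2>\gamma^2/2$, adding to $\mathcal M(W+2)$ a point from the length measure of one side gives a constant times the law of $(\mathbb H,\phi,0,1,\infty)$ under $\mathsf L_1$ [2, Proposition 2.18].
- The two marked points of $\mathcal M(2)$ are independent samples from boundary length [6, Proposition A.8]. So forgetting one of them turns $\mathcal M(2;\ell,b)$ into $\mathrm{QD}_{0,1}(\ell+b)$.

Let $\mathcal M_\bullet$ be $\mathcal M(W)$ with a point added from the unnormalized length measure of its free side. For $b\ge0$ put
$$\mathcal N_b(dS,dD)=\mathcal M_\bullet(dS)\,\mathrm{QD}_{0,1}(\ell_S+b)(dD).$$
Together the three facts say that, for some $K\in(0,\infty)$,
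$$\text{under }K\,\mathsf L_1\times\mathsf P_1,\quad (S,D,\nu_\phi(0,1))\ \text{ has law }\ \mathcal N_b(dS,dD)\,db. \tag{4}$$

We also use the scaling of quantum disks [1, 2]. The measure $\mathrm{QD}_{0,1}(1)$ is finite, and $\mathrm{QD}_{0,1}(\ell)$ is $\ell^{-1-4/\gamma^2}$ times its image under adding $\frac2\gamma\log\ell$ to the field.

**(I4) The bubble** [15, Section 3]. Let $\operatorname{rad}\eta=\sup_{z\in\eta}|z|$. The measure $\mathsf B$ is nonzero, and for each $R>0$,
$$x^{-a}\,\mathbf 1_{\operatorname{rad}\eta>R}\,\mathsf P_x\longrightarrow \mathbf 1_{\operatorname{rad}\eta>R}\,\mathsf B\qquad(x\downarrow0). \tag{5}$$
This is weak convergence of finite measures, for the uniform distance modulo reparametrization. (Zhan uses the endpoints $\pm x/2$; the translation does not affect the limit.) For automorphisms $g$ fixing $0$, we have $g_*\mathsf B=g'(0)^a\,\mathsf B$.

After a positive stopping time, the rest of the bubble is a chordal SLE$_\kappa(\rho)$ in the remaining domain. In particular, almost every bubble is a Jordan curve, and any given point other than $0$, including $\infty$, is almost everywhere missed.

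**(I5) Uniqueness of welding.** When an SLE$_\kappa(\rho)$ is drawn on an independent Liouville field, the quantum lengths measured from its two sides agree [6, 13]. Its compact subarcs in $\mathbb H$ are conformally removable [8, 12]. These local properties pass to the bubble by its Markov property. Thus $(\mathbb H,\phi,\eta,0)$ is the unique conformal welding of $S$ and $D$. As in [14], we identify it with the pair $(S,D)$.

## 3. An exact identity

Throughout, $0<x\le1$ and $0<\varepsilon\le\varepsilon_0:=\min(1,W/\gamma^2)$.

Let $h_x(0)$ be the average of $h$ on the semicircle $|z|=x$. The rescaled field $h^x=h(x\,\cdot)-h_x(0)$ again has law $P$. Put
$$Z_x=\int_0^1\big(y(1-y)\big)^{-\gamma\alpha/2}\,\nu_{h^x}(dy).$$
Each $Z_x$ has the law of $Z:=Z_1$. By (I2), $Z$ is finite and has all negative moments.

With $\lambda=(1-\varepsilon)\gamma$ and $q_\varepsilon=\alpha-Q+\varepsilon\gamma/2$, define
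$$f_{x,\varepsilon}(z)=-\alpha\log|z|-\alpha\log|z-x|+\lambda\log(|z|\vee x)+2q_\varepsilon\log|z|_+ .$$
At $x=\varepsilon=0$ this becomes $f(z)=-\beta\log|z|+2q_0\log|z|_+$. The law of $h+c+f$ under $P(dh)\,e^{q_0c}dc$ is
$$\mathsf L_*:=\mathrm{LF}^{(\beta,0),(\gamma,\infty)}.$$

**Lemma 1.** *The measure $\nu_\phi(0,x)^{\varepsilon-1}\,\mathsf L_x(d\phi)$ is the law of $h+c+f_{x,\varepsilon}$ under*
$$x^{\Delta_{\beta+\varepsilon\gamma}-2\Delta_\alpha}\;Z_x^{\varepsilon-1}\,P(dh)\,e^{q_\varepsilon c}\,dc .$$

*Proof.* By (3) and the coordinate change $z\mapsto xz$,
$$\nu_\phi(0,x)=e^{\frac\gamma2(c+h_x(0))}\,x^{\frac\gamma2(Q-2\alpha)}\,Z_x.$$
Hence
$$\nu_\phi(0,x)^{\varepsilon-1}=e^{-\frac\lambda2c}\;e^{-\frac\lambda2h_x(0)}\;x^{-\frac\lambda2(Q-2\alpha)}\;Z_x^{\varepsilon-1}.$$
We have $\operatorname{Var}h_x(0)=-2\log x$ and
$$\operatorname{Cov}(h(z),h_x(0))=-2\log(|z|\vee x)+2\log|z|_+ . \tag{6}$$
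By the Cameron–Martin theorem, the weight $e^{-\frac\lambda2h_x(0)}$ multiplies the mass by $x^{-\lambda^2/4}$ and shifts $h$ by $\lambda\log(|z|\vee x)-\lambda\log|z|_+$. This shift turns (3) into $h+c+f_{x,\varepsilon}$. It is constant on $\{|z|\le x\}$, so it leaves $Z_x$ unchanged.

The total power of $x$ is
$$-\tfrac{\alpha^2}2-\tfrac\lambda2(Q-2\alpha)-\tfrac{\lambda^2}4=\Delta_{2\alpha-\lambda}-2\Delta_\alpha,$$
and $2\alpha-\lambda=\beta+\varepsilon\gamma$. ∎

We now rescale (4) so that the curve, instead of the gap, has size of order one. Fix a continuous $\chi_0\ge0$ supported in $[\frac12,1]$ with $\int\chi_0(r)\,dr/r=1$. Put $\chi(\eta)=\chi_0(\operatorname{rad}\eta)$, so that
$$\int_0^\infty\chi(x\eta)\,\frac{dx}x=1\qquad\text{whenever }0<\operatorname{rad}\eta<\infty. \tag{7}$$
Insert (7) into (4) and apply $z\mapsto xz$. This does not change the quantum surfaces, and by (I1) it sends $\mathsf L_1\times\mathsf P_1$ to $x^{2\Delta_\alpha-1}\mathsf L_x\times\mathsf P_x$. So $\mathcal N_b\,db$ is also the law of $(S,D,\nu_\phi(0,x))$ under
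$$K\,x^{2\Delta_\alpha-2}\,\chi(\eta)\,\mathsf L_x(d\phi)\,\mathsf P_x(d\eta)\,dx. \tag{8}$$
Only $x\le1$ contributes, because $\operatorname{rad}\eta\ge x$.

Let $\Phi\ge0$ be a measurable function of $(S,D)$, and write $\Phi(\phi,\eta)$ for its value on the pair cut out by $\eta$. Define
$$H_{x,\varepsilon}(h,\eta)=\int_{\mathbb R}\Phi(h+c+f_{x,\varepsilon},\eta)\,e^{q_\varepsilon c}\,dc,$$
$$A_\Phi(x,\varepsilon)=x^{-a}\int\mathbb E\big[Z_x^{\varepsilon-1}H_{x,\varepsilon}(h,\eta)\big]\,\chi(\eta)\,\mathsf P_x(d\eta).$$
Integrate $b^{\varepsilon-1}\Phi$ against (8), and use Lemma 1 and $a=1-\Delta_\beta$. This gives
$$\boxed{\ \int_0^\infty b^{\varepsilon-1}\,\mathcal N_b[\Phi]\,db=K\int_0^1x^{\delta(\varepsilon)-1}A_\Phi(x,\varepsilon)\,dx\ } \tag{9}$$
where
$$\delta(\varepsilon)=\Delta_{\beta+\varepsilon\gamma}-\Delta_\beta=\tfrac{\gamma\varepsilon}2\big(Q-\beta-\tfrac{\gamma\varepsilon}2\big)>0 .$$
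We will multiply (9) by $\varepsilon$ and let $\varepsilon\to0$. The left side then concentrates at $b=0$ and the right side at $x=0$.

## 4. Test functions and their convergence

We describe $(S,D)$ by fields on fixed domains. Let $\mathbb D$ be the unit disk and $\mathbb D_+=\mathbb D\cap\mathbb H$.

*The outer surface.* For $t\in\mathbb Q$, let $y_t$ be the point of the free side at signed quantum length $t$ from the extra marked point. Suppose $y_t$ exists and is interior to the free arc of a bead. Let $\psi_t$ map $\mathbb D_+$ conformally onto that bead, sending $(-1,1)$ onto its free arc and $0$ to $y_t$. Put $X_t=\phi\circ\psi_t+Q\log|\psi_t'|$. For all other $t$, put $X_t=0$.

The field $X_t$ determines its bead and the interval of length coordinates that the bead occupies. Every such interval contains a rational, so $(X_t)_{t\in\mathbb Q}$ determines $S$. In our embeddings $y_0=\infty$. Length along the free side is $\nu_\phi$, since $\nu_\phi(\eta\cap\mathbb R)=0$ by independence and Fubini's theorem.

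*The inner surface.* For a point $z$ of $D$, let $Y_z$ be the field of $D$ embedded in $\mathbb D$ with $z$ at $0$ and the root at $1$. It determines $D$.

Fix $\theta\in C_c^\infty(\mathbb D_+)$ with $\int\theta=1$, and put $\omega(S)=\exp(-(X_0,\theta)^2)$. A *test function* is a function
$$\Phi(S,D)=\frac{\omega(S)}{\mu(D)}\int_D F\big((X_t)_t,Y_z\big)\,\mu(d^2z),$$
where $\mu$ is quantum area and $F$ is a continuous $[0,1]$-valued function of finitely many pairings of these fields with smooth compactly supported functions.

Such $F$ determine finite measures on the fields, and $\omega>0$. Therefore **two measures on pairs $(S,D)$ that give the same finite integral to every test function are equal.** Note that $\omega$ is itself a test function and that $\Phi\le\omega$.

**Lemma 2.** *As $(x,\varepsilon)\to(0,0)$, the area and length measures of $h+f_{x,\varepsilon}$ converge to those of $h+f$ in total variation, in probability.*

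*Proof.* The limiting measures are finite because $\beta,\gamma<Q$. For each $r>0$, we have $f_{x,\varepsilon}-f\to0$ uniformly on $\{|z|\ge r\}$. It remains to bound the mass of $\{|z|<r\}$ when $x\le r\le\frac13$.

Let $d=\min(|z|,|z-x|)$. The larger of these two distances is within a factor $2$ of $|z|\vee x$. Also $\lambda\ge\alpha$, because $\varepsilon\le W/\gamma^2$. So for $|z|<r$,
$$f_{x,\varepsilon}(z)=-\alpha\log d+(\lambda-\alpha)\log(|z|\vee x)+O(1)\le-\alpha\log d+O(1).$$
The area of $\{|z|<r\}$ is thus at most a constant times
$$\int_{|z|<2r}|z|^{-\gamma\alpha}\,\mu_h(d^2z)+\int_{|z-x|<2r}|z-x|^{-\gamma\alpha}\,\mu_h(d^2z).$$
The two terms have the same law, since $G$ is invariant under real translations within $\mathbb D_+$. The first tends to $0$ almost surely as $r\to0$, since $\alpha<Q$. The same argument applies to length. ∎

Call a pair $(\phi,\eta)$, with $\eta$ a bubble, *regular* if:

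- $\mu_\phi$ and $\nu_\phi$ are finite, have no atoms and have full support;
- $\mu_\phi(\eta)=0$;
- no point of $\eta\cap\mathbb R$ is at rational $\nu_\phi$-distance from $\infty$, in either direction.

Almost every pair under $\mathsf L_*\times\mathsf B$ is regular. The condition at the root holds because $c$ has a density. The other conditions on $\eta$ hold because it is independent of $\phi$ and misses any given point other than $0$.

**Lemma 3.** *Let $(\phi,\eta)$ be regular. Let $\eta_n$ be curves from $x_n$ to $0$ as in (I3), converging uniformly to $\eta$. Suppose that $\phi_n-\phi$ are functions tending to $0$ locally uniformly in $\mathbb H$, and that $\mu_{\phi_n}\to\mu_\phi$ and $\nu_{\phi_n}\to\nu_\phi$ in total variation. Then $\Phi(\phi_n,\eta_n)\to\Phi(\phi,\eta)$ for every test function $\Phi$.*

*Proof.* If conformal maps into $\mathbb H$ converge locally uniformly to a conformal map, then the corresponding pullbacks of $\phi_n$ converge as distributions. So we check that the charts converge.

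Fix $t\in\mathbb Q$. By regularity and the convergence of lengths, there are two cases. Either $t$ is out of range for the limit and for all large $n$, so that $X^n_t=X_t=0$, or $y^n_t\to y_t\notin\eta$.

In the second case, write $\eta^*$ for the complex conjugate curve. Schwarz reflection extends $\psi^n_t$ to the normalized Riemann map from $\mathbb D$ onto the component of $\widehat{\mathbb C}\setminus(\eta_n\cup\eta_n^*)$ containing $y^n_t$. The continua $\eta_n\cup\eta_n^*$ converge to $\eta\cup\eta^*$ in the Hausdorff metric. Carathéodory's kernel theorem [10, Theorem 1.8] gives $\psi^n_t\to\psi_t$ locally uniformly. Hence $X^n_t\to X_t$.

The Jordan curves $\eta_n\cup[0,x_n]$ converge uniformly to $\eta$. By winding numbers, $\mathbf 1_{D_{\eta_n}}\to\mathbf 1_{D_\eta}$ off $\eta$, hence $\mu_\phi$-almost everywhere. For $z\in D_\eta$, Radó's theorem [10, Theorem 2.11] says that the Riemann maps onto $D_{\eta_n}$ normalized at $z$ converge uniformly on $\overline{\mathbb D}$. The preimages of the root therefore converge too, and $Y^n_z\to Y_z$.

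Bounded convergence and the total variation convergence of $\mu_{\phi_n}$ finish the proof. ∎

**Lemma 4.** *For each test function $\Phi$, the function $A_\Phi$ is bounded on $(0,1]\times(0,\varepsilon_0]$, and*
$$\lim_{(x,\varepsilon)\to(0,0)}A_\Phi(x,\varepsilon)=\mathbb E[Z^{-1}]\cdot(\mathsf L_*\times\mathsf B)[\chi\Phi].$$

*Proof. Boundedness.* Suppose $\operatorname{rad}\eta\in[\frac12,1]$. The reflected map $-1/\psi_0$ is univalent on $\mathbb D$, is real on $(-1,1)$ and fixes $0$. By Koebe's theorem its derivative at $0$ lies in $[1,8]$. Such maps form a compact family.

Let $N$ be the value of $(X_0,\theta)$ for the field $h+f_{x,\varepsilon}$. By this compactness, $N$ is Gaussian with mean and variance bounded uniformly in $(x,\varepsilon,\eta)$. For each fixed $h$, it is also bounded uniformly in $(x,\varepsilon,\eta)$. We have
$$\Phi(h+c+f_{x,\varepsilon},\eta)\le e^{-(c+N)^2},\qquad\text{so}\qquad H_{x,\varepsilon}\le\sqrt\pi\,e^{q_\varepsilon^2/4-q_\varepsilon N}. \tag{10}$$
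Thus $H_{x,\varepsilon}(\cdot,\eta)$ is uniformly bounded in $L^4(P)$. Moreover $Z_x^{\varepsilon-1}\le1+Z_x^{-1}$, and $x^{-a}\mathsf P_x[\chi]$ is bounded by (5). Hence $A_\Phi$ is bounded.

*Decoupling.* For $U,V\in L^2(P)$,
$$\mathbb E[U(h)V(h^x)]\to\mathbb E[U]\,\mathbb E[V]\qquad(x\to0). \tag{11}$$
Indeed, (6) shows that $\operatorname{Cov}(h(z),h^x(w))\to0$ locally uniformly. This proves (11) when $U$ and $V$ have the form $e^{i(h,\varphi)}$ with $\varphi\in C_c^\infty(\mathbb H)$. These functions span a dense subspace of $L^2(P)$, and both $h$ and $h^x$ have law $P$, so (11) follows.

*The limit.* Let $(x_n,\varepsilon_n)\to(0,0)$. By (5), $x_n^{-a}\chi\,\mathsf P_{x_n}\to\chi\,\mathsf B$ weakly, and $\mathsf B[\chi]>0$ by scaling. Normalize these measures. By Skorokhod's theorem, we may realize them by curves $\eta_n\to\eta$ that are independent of $h$.

Lemma 2 holds almost surely along a subsequence of any given subsequence. Along it, Lemma 3 applies for almost every $c$, and (10) allows dominated convergence in $c$. Hence
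$$H_{x_n,\varepsilon_n}(h,\eta_n)\to H_{0,0}(h,\eta)$$
in probability, and so in $L^2$ by the $L^4$ bound. Also $\|Z_{x_n}^{\varepsilon_n-1}-Z_{x_n}^{-1}\|_2=\|Z^{\varepsilon_n-1}-Z^{-1}\|_2\to0$. Therefore
$$A_\Phi(x_n,\varepsilon_n)=\mathsf B[\chi]\;\mathbb E\big[Z_{x_n}^{-1}H_{0,0}(h,\eta)\big]+o(1).$$
Now apply (11) with $U=\mathbb E[H_{0,0}(h,\eta)\mid h]$ and $V=Z^{-1}$. ∎

## 5. Closing the gap

**Proposition 5.** *Let*
$$C=\frac{2K\,\mathbb E[Z^{-1}]}{\gamma(Q-\beta)}\in(0,\infty).$$
*Under $C\,\chi(\eta)\,\mathsf L_*(d\phi)\,\mathsf B(d\eta)$, the pair $(S,D)$ has law $\mathcal N_0$.*

*Proof.* Let $\Phi$ be a test function. As $\varepsilon\to0$, the probability measures $\delta(\varepsilon)x^{\delta(\varepsilon)-1}dx$ on $(0,1]$ concentrate at $0$, and $\varepsilon/\delta(\varepsilon)\to2/(\gamma(Q-\beta))$. By Lemma 4, both sides of (9) are finite and
$$\lim_{\varepsilon\to0}\ \varepsilon\int_0^\infty b^{\varepsilon-1}\mathcal N_b[\Phi]\,db=C\,(\mathsf L_*\times\mathsf B)[\chi\Phi]<\infty. \tag{12}$$
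It remains to show that the left side equals $\mathcal N_0[\Phi]$. By the scaling in (I3),
$$\mathcal N_b[\Phi]=\iint(\ell_S+b)^{-1-4/\gamma^2}\,\Phi\Big(S,\,D+\tfrac2\gamma\log(\ell_S+b)\Big)\,\mathcal M_\bullet(dS)\,\mathrm{QD}_{0,1}(1)(dD), \tag{13}$$
where the constant is added to the field of $D$.

First take $\Phi=\omega$. By (13), $\mathcal N_b[\omega]$ increases to $\mathcal N_0[\omega]$ as $b\downarrow0$. In particular,
$$b^\varepsilon\,\mathcal N_b[\omega]\le\varepsilon\int_0^b s^{\varepsilon-1}\mathcal N_s[\omega]\,ds.$$
Let $\varepsilon\to0$ using (12), and then let $b\to0$. This gives $\mathcal N_0[\omega]<\infty$.

For general $\Phi$, the integrand in (13) is continuous in $b\ge0$. It is bounded by $\ell_S^{-1-4/\gamma^2}\omega(S)$, which we have just shown to be integrable. Hence $\mathcal N_b[\Phi]$ is bounded and is continuous at $b=0$.

It follows that the part $b\le1$ of the integral in (12) contributes $\mathcal N_0[\Phi]$ in the limit. The part $b>1$ contributes at most $\varepsilon\int_1^\infty b^{\varepsilon_0-1}\mathcal N_b[\Phi]\,db$, which tends to $0$ because (9) is finite at $\varepsilon_0$.

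So the two measures give the same finite integral to every test function, and they are equal. ∎

## 6. Proof of the theorem

Let $T=\nu_\phi(\mathbb R)$, the length of the free side. Dividing by $T$ and forgetting the extra point turns $\mathcal M_\bullet$ into $\mathcal M(W)$. By Proposition 5 and (I5),
$$\mathcal W\ \text{ is the law of }(\mathbb H,\phi,\eta,0)\text{ under }\ C\,T^{-1}\chi(\eta)\,\mathsf L_*\times\mathsf B. \tag{14}$$

Apply $J(z)=-1/z$, which moves the root to $\infty$, and put $\mathsf B_\infty=J_*\mathsf B$. The map $J$ exchanges insertions at $0$ and $\infty$ and fixes an insertion at $i$, with no multiplicative factor.

The stabilizer of $\infty$ consists of the maps $g(w)=rw+u$, with right Haar measure $du\,dr/r$. By (I4), $g_*\mathsf B_\infty=r^{-a}\mathsf B_\infty$. Combining this with (I1) and $\Delta_\beta+a=1$ gives
$$g_*\big(\mathrm{LF}^{(\beta,\infty),(\gamma,0)}\times\mathsf B_\infty\big)=\mathrm{LF}^{(\beta,\infty),(\gamma,u)}\times\mathsf B_\infty, \tag{15}$$
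$$g_*\big(\mathrm{LF}^{(\beta,\infty),(\gamma,i)}\times\mathsf B_\infty\big)=r\,\mathrm{LF}^{(\beta,\infty),(\gamma,u+ir)}\times\mathsf B_\infty. \tag{16}$$

**Part (b).** By (14) and (15), the uniform embedding of $\mathcal W$ with root $\infty$ is
$$C\,T^{-1}\int_{\mathbb R}\Big(\int_0^\infty\chi(Jg^{-1}\eta)\,\frac{dr}r\Big)\,\mathrm{LF}^{(\beta,\infty),(\gamma,u)}\times\mathsf B_\infty\;du .$$
Since $Jg^{-1}\eta=r\,J(\eta-u)$, the inner integral equals $1$ almost everywhere by (7). By (2), the integral over $u$ is then $T\,\mathrm{LF}^{(\beta,\infty)}\times\mathsf B_\infty$. So the uniform embedding is $C\,\mathrm{LF}^{(\beta,\infty)}\times\mathsf B_\infty$. Applying $J$ proves (b), with $C_2=C$ for this normalization of Haar measure.

**Part (c).** Let $\tau_p(w)=w+p$. Every automorphism that does not send $0$ to $\infty$ is uniquely of the form $\tau_p\circ g_0$ with $g_0(0)=0$. The measure $\mathbf m$ is left invariant under the $\tau_p$ and right invariant under the stabilizer of $0$. In these coordinates it is therefore a constant times $dp\,\mathbf m_0(dg_0)$. So (c) follows by translating (b).

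**Part (a).** Add to $\mathcal W$ a point from the unnormalized area measure of $D$. The result is the welding of $\int\mathcal M(W;\cdot,\ell)\times \mathrm{QD}_{1,1}(\ell)\,d\ell$. Let $\mathcal V$ be the law of its field and curve when the root is placed at $\infty$ and the bulk point at $i$.

We compute the uniform embedding of this marked surface in two ways. For $z=u+ir$, write $g_z(w)=rw+u$. Starting from $\mathcal V$ gives $r^{-1}(g_z)_*\mathcal V\;d^2z$, where $z$ is the position of the bulk point.

Alternatively, embed $\mathcal W$ uniformly and add the point afterwards. By (b), (2) and (16), this gives
$$C\,\mathbf 1_{z\in D_\eta}\,\mathrm{LF}^{(\beta,\infty),(\gamma,z)}\times\mathsf B_\infty\;d^2z
=C\,r^{-1}(g_z)_*\big(\mathbf 1_{i\in D_\eta}\,\mathrm{LF}^{(\beta,\infty),(\gamma,i)}\times\mathsf B_\infty\big)\,d^2z .$$
Undoing $g_z$ shows that $\mathcal V=C\,\mathbf 1_{i\in D_\eta}\,\mathrm{LF}^{(\beta,\infty),(\gamma,i)}\times\mathsf B_\infty$. Applying $J$ gives (a) with $C_1=C\,\mathsf B[i\in D_\eta]$.

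This constant is finite because $i\in D_\eta$ forces $\operatorname{rad}\eta>1$. If it were zero, covariance would give $\mathsf B[z\in D_\eta]=0$ for every $z\in\mathbb H$. That is impossible, since $\mathsf B\ne0$ and $D_\eta$ always contains a point with rational coordinates. ∎

## References

1. M. Ang, N. Holden, X. Sun, *Conformal welding of quantum disks*, Electron. J. Probab. 28 (2023). arXiv:2009.08389.
2. M. Ang, N. Holden, X. Sun, *Integrability of SLE via conformal welding of random surfaces*, Comm. Pure Appl. Math. 77 (2024). arXiv:2104.09477.
3. M. Ang, N. Holden, X. Sun, *The SLE loop via conformal welding of quantum disks*, Electron. J. Probab. 28 (2023). arXiv:2205.05074.
4. M. Ang, G. Remy, X. Sun, *FZZ formula of boundary Liouville CFT via conformal welding*. arXiv:2104.09478.
5. M. Ang, X. Sun, P. Yu, *Quantum triangles and imaginary geometry flow lines*. arXiv:2211.04580.
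6. B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).
7. Y. Huang, R. Rhodes, V. Vargas, *Liouville quantum gravity on the unit disk*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018).
8. P. Jones, S. Smirnov, *Removability theorems for Sobolev functions and quasiconformal maps*, Ark. Mat. 38 (2000).
9. J. Miller, S. Sheffield, *Imaginary geometry I: interacting SLEs*, Probab. Theory Related Fields 164 (2016).
10. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
11. R. Rhodes, V. Vargas, *Gaussian multiplicative chaos and applications: a review*, Probab. Surv. 11 (2014).
12. S. Rohde, O. Schramm, *Basic properties of SLE*, Ann. of Math. 161 (2005).
13. S. Sheffield, *Conformal weldings of random surfaces: SLE and the quantum gravity zipper*, Ann. Probab. 44 (2016).
14. D. Wu, *The SLE bubble measure via conformal welding of quantum surfaces*. arXiv:2302.13992.
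15. D. Zhan, *SLE$_\kappa(\rho)$ bubble measures*. arXiv:2206.04481.
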